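\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cR{\mathcal R}\def\cN{\mathcal N}\def\cZ{\mathcal Z}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cD{\mathcal D}\def\cT{\mathcal T}
\def\fA{\mathfrak A}\def\vt{\vartheta}\def\bu{\mathbf u}\def\bw{\mathbf w}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}\def\Sp{\operatorname{Sp}}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}\def\ch{\operatorname{ch}}

\begin{document}

\title[The covering of a noncommutative 3-sphere]{The ramified covering of a noncommutative 3-sphere: Jacobian, range and kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Dubois-Violette constructed a ramified covering of each generic noncommutative 3-sphere by a noncommutative nilmanifold, and computed its Jacobian for even parameters with the help of a computer. We prove the Jacobian formula by hand for all generic parameters. We then determine the covering at the level of $C^*$-algebras. In the even case its range is a field of noncommutative tori over an interval, whose two end fibers drop to subalgebras. For irrational rotation number its kernel is an infinite direct sum of matrix algebras, whose sizes we list by a best approximation condition. For rational rotation number a complementary series appears, and we find its exact extent.
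\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the morphism
$$\theta:\ C_{\rm alg}(S^3_\varphi)\to C(E)\times_{\sigma,\cL}\Z$$
which Connes and Dubois-Violette \cite{CDV2,CDV} attach to the generic noncommutative $3$-spheres of \cite{CDV1}. Here $E$ is an elliptic curve and $\sigma$ is the translation by an element $\eta$. Their main theorem \cite[Theorems 12.1 and 13.8]{CDV} expresses the Jacobian of $\theta$ through the ratio of the two central quadratic forms $P$ and $Q$. It is obtained on the even half of the moduli space, for irrational $\eta$, and it rests on an identity checked by computer. The behavior of $\theta$ on the enveloping $C^*$-algebra $C^*(S^3_\varphi)$, and the role of the discrete series, are left open in \cite[\S12]{CDV}. As far as we know they have remained so.

We study $\theta$ at two levels.

\begin{itemize}
\item At the {\em differential} level we prove the Jacobian formula, with its constant, for every generic $\varphi$, even or odd, and with no condition on $\eta$ (Theorem \ref{jac}). The proof takes a page.
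\item At the {\em topological} level we determine the covering itself, that is its kernel and its range (Theorems \ref{main} and \ref{odd}).
\end{itemize}

The second result is the principal one. For even $\varphi$ and irrational $\eta$ it is the exact sequence
$$0\to\bigoplus_{(n,\epsilon)}M_n(\C)^{\oplus4}\to C^*(S^3_\varphi)\xrightarrow{\ \theta\ }\{F\in C([\lambda_-,\lambda_+],A_\eta)\,;\ F(\lambda_\pm)\in B_\pm\}\to0 .$$
Here $A_\eta$ is the rotation algebra and the $B_\pm$ are proper simple subalgebras. The sum runs over the pairs $n\geq1$, $\epsilon\in\{0,\frac12\}$ such that $n\eta+\epsilon$ is strictly closer to $\Z$ than every $k\eta+\epsilon$ with $0\le k<n$, $k\equiv n \bmod 2$. Thus the covering misses infinitely many finite dimensional irreducible representations, and nothing else. For rational $\eta$ it misses two whole intervals of central characters. In that case we compute the spectrum of $P$, but we do not classify the representations outside the covering.

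The algebra of $\R^4_\varphi$ is a Sklyanin algebra, and we use several ideas from the literature on these. The finite dimensional modules were constructed by Sklyanin \cite{Sk}, and classified for $\sigma$ of infinite order by Smith and Staniszkis \cite{SSt}. Sklyanin found an invariant inner product for small $\eta$. Rosengren \cite{Ro} extended it to $|\eta|<1/(2n-2)$ in dimension $n$, using orthogonal bases which solve a generalized eigenvalue problem. The weight spaces of section \ref{discrete} are an abstract version of his bases which makes sense in an arbitrary representation. The relations of rank two and the central elements $\Omega_s$ of section \ref{data} go back to Levasseur--Smith \cite{LS} and Rains--Ruijsenaars \cite{RR}; see also \cite{Sm}. Bellon \cite{Be} gives an account of $\theta$ without transcendental functions. A transition between tori and fuzzy spheres is known for simpler algebras which have a circle symmetry \cite{ABHHS,AG}. No such symmetry is available here, and this is the main difficulty.

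In section \ref{data} we describe the relations in terms of the geometric data. In section \ref{jacobian} we identify the Jacobian with the difference of the curvatures of two line bundles. In section \ref{continuous} we show that every representation whose central character occurs in the covering extends to the noncommutative torus, after a dilation at the two ramification values. In section \ref{discrete} we treat the other central characters. The results are assembled in section \ref{structure}.

\section{The spheres $S^3_\varphi$ and their geometric data}\label{data}

\subsection{Definitions and known facts}

Let $V$ be the complex span of four self-adjoint generators $x^0,\dots,x^3$. With $\varphi_0=0$, $\tau_0=1$ and $\tau_k=i\sigma_k$ (Pauli matrices) put
$$U=\sum\tau_\mu e^{i\varphi_\mu}x^\mu\in M_2(V),\qquad Q=\sum x^\mu\otimes x^\mu .$$
Let $\cR\subset V\otimes V$ be spanned by the entries of $UU^*-Q$ and $U^*U-Q$. Then $\cA=T(V)/(\cR)$ is the algebra of $\R^4_\varphi$, and $C_{\rm alg}(S^3_\varphi)=\cA/(Q-1)$. We write $\fA=C^*(S^3_\varphi)$ for the enveloping $C^*$-algebra of the latter. Throughout, $\varphi$ is {\em generic}, which means only that $\varphi_\mu-\varphi_\nu\notin\frac\pi2\Z$ for $\mu\ne\nu$. Then $\dim\cR=6$. We take the following facts from \cite{CDV}.

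\smallskip
(F1) \cite[\S10.1]{CDV} The linearly independent elements $Q$ and
$$P=\sum_{k=1}^3\sin2\varphi_k\,\cos(\varphi_l+\varphi_m-\varphi_k)\,x^k\otimes x^k,\qquad\{k,l,m\}=\{1,2,3\},$$
are central in $\cA$. We let $\cZ\subset V\otimes V$ be their span.

(F2) \cite[\S\S5.3, 9.3, 11.2]{CDV} The equations $\sum e^{\pm2i\varphi_\mu}Z_\mu^2=0$ define an elliptic curve $E\subset P(V^*)$. There is a translation $\sigma$ of $E$ such that $\omega(Z,\sigma Z)=0$ for $\omega\in\cR$. Complex conjugation $j$ satisfies $j\sigma j=\sigma^{-1}$.

(F3) \cite[\S11.2]{CDV} Let $\cL$ be the hyperplane bundle with the metric given by $|Z|^2=Q(Z,\bar Z)$. The formula $\sqrt2\,\theta(x^\mu)=x^\mu W+(x^\mu W)^*$ defines a unital $*$-homomorphism from $\fA$ to the twisted cross product $C(E)\times_{\sigma,\cL}\Z$, in which $Wf=(f\circ\sigma)W$.

(F4) \cite[\S\S3.10, 7.2]{CDV} Up to a linear change of generators, either $\frac\pi2>\varphi_1>\varphi_2>\varphi_3>0$, and $\varphi$ is called {\em even}, or the sphere is the semi-cross product of an even sphere by the change of sign of two generators, and $\varphi$ is called {\em odd}.

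\smallskip
Let $U(Z)$ and $\tilde U(Z)$ be the values at $Z\in V^*$ of $U$ and $U^*$, so that $\tilde U(\bar Z)=U(Z)^*$. The equations of $E$ are $\det U(Z)=\det\tilde U(Z)=0$, and both matrices have rank one on $E$. Since a singular scalar matrix is zero, (F2) gives
\begin{equation}\label{zero}
U(Z)\tilde U(\sigma Z)=\tilde U(Z)U(\sigma Z)=0,\qquad Q(Z,\sigma Z)=0\qquad(Z\in E).
\end{equation}

\subsection{Elliptic parameters}

\begin{lem}\label{unif}
One can write $E=\C/\Lambda$, with $\Lambda=\Z+\tau\Z$ and $\tau\in i\R_+$, in such a way that plane sections have sum $0$ and
$$\sigma z=z+\eta,\qquad jz=\kappa-\bar z,\qquad \im\eta\in\tfrac{|\tau|}2\Z,\qquad\im(\kappa+\eta)\equiv\tfrac{|\tau|}2\bmod|\tau| .$$
For even $\varphi$ one can take $\kappa=\tau/2$ and $\eta\in\R$. These properties are preserved when the origin is moved by $\tau/4$.
\end{lem}

\begin{proof}
The three changes of sign of two coordinates have no fixed point on $E$, so they are the translations of order two. They commute with $j$. In a suitable coordinate the linear part of $j$ is $-\bar z$, and as it fixes the points of order two the lattice is rectangular. The relations $j^2=1$ and $j\sigma j=\sigma^{-1}$ put $\im\kappa$ and $\im\eta$ in $\frac{|\tau|}2\Z$. By \eqref{zero} and $Q(\bar Z,Z)>0$ the involution $\sigma j$ has no fixed point, which is the condition on $\im(\kappa+\eta)$.

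For even $\varphi$ the $e^{2i\varphi_\mu}$ lie in an open half plane, so $j$ has no fixed point either. Then $\eta$ can be taken real, and a real shift of the origin gives $\kappa=\tau/2$. A real plane section has the form $p+jp+p'+jp'$, and so has imaginary sum. An imaginary shift of the origin makes this sum zero and does not alter $\kappa$.
\end{proof}

Let $\vt$ be the odd Jacobi theta function. For $m\in\C$ let $\Theta_m$ be the two dimensional space spanned by the $\vt(z-p)\vt(z-m+p)$. For $f,g\in\Theta_m$ one has $f(m-z)=f(z)$ and the Weierstrass identity
\begin{equation}\label{wr}
f(z)g(z')-g(z)f(z')=(f\wedge g)\,\vt(z-z')\,\vt(z+z'-m),
\end{equation}
where $f\wedge g$ is a nondegenerate skew form. We write $f^\pm(z)=f(z\pm\eta)$, so that $f^\pm\in\Theta_{m\mp2\eta}$. We identify $V$ with the space of theta functions of order four which contains the products $\Theta_m\Theta_{-m}$. The zeros of $Y^*$ are the images under $j$ of those of $Y\in V$.

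We shall use the base point free pencil trick in the following form. If $M$ is a line bundle of degree two on $E$, then $H^0(M)\otimes H^0(M')\to H^0(M\otimes M')$ is onto whenever $\deg M'\geq2$ and $M'\not\simeq M$.

The curve $E$ has bidegree $(2,2)$ on the smooth quadric $\det U=0$. Hence $U(z)=v(z)w(z)^t$, where the entries of the columns $v$ and $w$ are bases of $\Theta_{-m_0}$ and $\Theta_{m_0}$ for some $m_0$. We put $s_0=m_0+\eta$.

\begin{lem}\label{vw}
One has $2\eta\notin\Lambda$ and $2s_0\notin\Lambda$. There are nowhere vanishing antiholomorphic functions $\nu_1,\nu_2$ such that
$$|v(z)|^2=\nu_1\,\vt(z-jz-\eta)\,\vt(z+jz+s_0),\qquad|w(z)|^2=\nu_2\,\vt(z-jz+\eta)\,\vt(z+jz-s_0).$$
For even $\varphi$ one has $\re s_0\equiv\frac12\bmod 1$.
\end{lem}

\begin{proof}
The rulings of $\det U=0$ cut out the pairs of points with sum $\pm m_0$. By \eqref{zero} the range of $\tilde U(z)$ is the kernel of $w(z-\eta)^t$, so one ruling of $\det\tilde U=0$ cuts out the pairs with sum $m_0+2\eta$. The two quadrics are distinct, whence $m_0+2\eta\not\equiv\pm m_0$.

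Since $\tilde U(jz)$ is proportional to $U(z)^*$, \eqref{zero} gives $v(jz+\eta)\perp v(z)$ and $w(jz-\eta)\perp w(z)$. Thus $|v|^2$ and $|w|^2$ are, up to nowhere vanishing antiholomorphic factors, $\det(v(z),v(jz+\eta))$ and $\det(w(z),w(jz-\eta))$. Now use \eqref{wr}.

The first orthogonality also shows that $z\mapsto jz+\eta$ permutes the pairs with sum $-m_0$. In the even case this gives $2\re s_0\in\Z$. Finally $\re s_0\notin\Z$, because $z+jz$ runs through $i\R$ and $v(z)\ne0$.
\end{proof}

\subsection{Central elements and the exchange relation}

Let $\cN\subset V\otimes V$ be the space of the $\omega$ with $\omega(z,z+\eta)=0$. By \cite[\S3]{SS} the map $Y_1\cdots Y_k\mapsto\prod Y_i(z+(i-1)\eta)$ is an isomorphism
\begin{equation}\label{B}
T(V)/(\cN)\simeq\bigoplus_{k\ge0}H^0(E,\cL\otimes\sigma^*\cL\otimes\cdots\otimes\sigma^{*(k-1)}\cL).
\end{equation}
In particular $\dim\cN=8$. Put $\iota(z,z')=(z'+\eta,z-\eta)$ and
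$$\Omega_s(z,z')=\tfrac12\,\vt(z-z'+\eta)\,\vt(z-z'-\eta)\,\vt(z+z'+s)\,\vt(z+z'-s)\in\cN .$$

\begin{lem}\label{N}
{\rm(i)} The $\Omega_s$ span $\cZ$, and $Q$ is a multiple of $\Omega_{s_0}$. One has $P/Q=\lambda(z+z')$, where $\lambda$ is an even elliptic function of order two with poles $\pm s_0$. For $s\not\equiv\pm s_0$, $\Omega_s$ is a nonzero multiple of $P-\lambda(s)Q$.

{\rm(ii)} One has $\cN=\cR\oplus\cZ$. The function $\omega/Q$ is odd under $\iota$ for $\omega\in\cR$ and even for $\omega\in\cZ$.

{\rm(iii)} For $F\in\Theta_{m+2\eta}$, $f\in\Theta_m$ and $g,g'\in\Theta_{-m}$ one has in $\cA$
\begin{equation}\label{exch}
(Fg^+)(fg')-(Fg'^+)(fg)=(g\wedge g')(F^+\wedge f)\,\Omega_{m+\eta}.
\end{equation}
\end{lem}

\begin{proof}
(i) Centrality gives $P(z,z+\eta)Y(z+2\eta)=Y(z)P(z+\eta,z+2\eta)$ for all $Y\in V$. As $2\eta\notin\Lambda$, this forces $P\in\cN$. A symmetric element of $\cN$ vanishes on both curves $z'=z\pm\eta$. Its quotient by $\Omega_s$ has no pole on a general curve $z+z'={\rm const}$, and is therefore an elliptic function of $z+z'$ with poles bounded by $\pm s$. So the symmetric elements of $\cN$ form a plane, which is $\cZ$. Since $2Q(Z,\bar Z)=|v|^2|w|^2$, Lemma \ref{vw} shows that $Q/\Omega_{s_0}$ is also a function of $z'$ alone. It is thus constant, and the rest follows.

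(ii) The matrix $e=U(z)\tilde U(z')/2Q(z,z')$ has rank one and trace one. By \eqref{zero} both products of the idempotents $e$ and $e\circ\iota$ vanish. Hence $e+e\circ\iota=1$, that is $(UU^*-Q)/Q$ is odd. The same argument applies to $U^*U$. The statement on $\cZ$ follows from (i), and one concludes by counting dimensions.

(iii) The function $Q/\vt(z-z'+\eta)$ is odd under $\iota$. So by (ii) the component in $\cZ$ of $\vt(z-z'+\eta)\,G\in\cN$ is
\begin{equation}\label{proj}
\tfrac12\,\vt(z-z'+\eta)\,(G-G\circ\iota).
\end{equation}
By \eqref{wr} the left side of \eqref{exch} corresponds to $G=(g\wedge g')F(z)f(z')\vt(z+z'+m+\eta)$. A second use of \eqref{wr} gives the result.
\end{proof}

Let $\varphi$ be even. Then $\lambda$ is a homographic function of $\wp$ which is real on $i\R$. It therefore maps the boundary of the rectangle $0,\frac12,\frac{1+\tau}2,\frac\tau2$ bijectively onto $\R\cup\infty$, and by Lemma \ref{vw} its pole is interior to the side $\re s=\frac12$. Changing the sign of $P$ if necessary, we have
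\begin{equation}\label{I}
\lambda(i\R)=I=[\lambda_-,\lambda_+],\qquad\lambda_+=\lambda(0),\quad\lambda_-=\lambda(\tau/2).
\end{equation}
For real $t$ let $\|t\|$ be the distance to $\Z$. Then $\lambda(t)$ increases strictly with $\|t\|$, and $\lambda(t+\tau/2)$ decreases strictly. Moving the origin by $\tau/4$ and changing the sign of $P$ exchanges the two ends of $I$.

\section{The Jacobian}\label{jacobian}

In this section $\varphi$ is any generic parameter. Write $z=x+iy$ and choose any hermitian connection on $\cL$. As in \cite[\S11.2]{CDV}, it extends $\partial_x,\partial_y$ to $*$-derivations $\delta_1,\delta_2$ of the smooth cross product. Let $\delta_3$ be multiplication by $ik$ in degree $k$, and let $\tr$ be the trace which integrates the part of degree zero against $dx\wedge dy$. A $\sigma$-invariant function $h\in C^\infty(E)$ is central, and defines the Hochschild cocycle
$$\psi_h(a_0,a_1,a_2,a_3)=\sum\epsilon_{ikl}\,\tr(h\,a_0\,\delta_ia_1\,\delta_ka_2\,\delta_la_3).$$
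The Jacobian of $\theta$ is given by its pairing with the image of the volume form
$$\ch_{3/2}(U)=\Tr(U\otimes U^*\otimes U\otimes U^*-U^*\otimes U\otimes U^*\otimes U).$$

\begin{lem}\label{curv}
Let $e(z)$ and $e'(z)$ be the orthogonal projections on the ranges of $U(z)$ and $U(z)^*$. Then
$$\langle\theta_*\ch_{3/2}(U),\psi_h\rangle=-12i\int_Eh\,\Tr(e\,de\,de+e'de'de').$$
\end{lem}

\begin{proof}
Write $U$ for $\theta(U)$ and extend $\tr$ to matrices. One has $U=U_++U_-$ with $U_+=U(Z)W/\sqrt2$ and $U_-=W^*U(\bar Z)/\sqrt2$, where $|Z|=1$. These are partial isometries, since $U(Z)/\sqrt2$ has rank one and Hilbert--Schmidt norm one. Separating degrees in $UU^*=U^*U=1$ gives
$$U_+U_+^*=e=1-U_-U_-^*,\qquad p:=U_+^*U_+=e'\circ\sigma^{-1}=1-U_-^*U_- .$$
The $\omega_k=U^*\delta_kU$ are skew-adjoint, and $\omega_3=i(2p-1)$. As $\delta_kU^*=-\omega_kU^*$, the pairing is
$$2\sum\epsilon_{ikl}\tr(h\,\omega_i\omega_k\omega_l)=6\tr(h\,\omega_3[\omega_1,\omega_2])=12i\tr(h\,p\,[\omega_1,\omega_2]).$$
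Differentiating $U_+=eU_+$ and $U_-p=0$ one gets, for $k=1,2$,
$$b_k:=(1-p)\,\omega_k\,p=U_-^*\,\delta_k(e)\,U_+-(1-p)\,\delta_k(p).$$
The two terms have degrees $2$ and $0$, so that
$$\tr(h\,b_1^*b_2)=\tr(h\,e\,\delta_1e\,\delta_2e)+\tr(h\,p\,\delta_1p\,\delta_2p).$$
The commutator of the $p\omega_kp$ does not contribute, whence $\tr(hp[\omega_1,\omega_2])=-\tr(h(b_1^*b_2-b_2^*b_1))$. Finally $p$ can be replaced by $e'$ since $h$ is invariant.
\end{proof}

\begin{thm}\label{jac}
Let $\varphi$ be generic, let $R(Z)=P(Z,\bar Z)/Q(Z,\bar Z)$, and let $\varrho\neq0$ be the residue of $\lambda$ at $s_0$. For every $\sigma$-invariant $h\in C^\infty(E)$,
$$\langle\theta_*\ch_{3/2}(U),\psi_h\rangle=\frac{12i}\varrho\int_Eh\;dR\wedge dz .$$
\end{thm}

\begin{proof}
The ranges of $e$ and $e'$ are spanned by $v$ and $\bar w$. For a unit vector $n$ and $e=nn^*$ one has $\Tr(e\,de\,de)=d(n^*dn)$. The form in Lemma \ref{curv} is thus $d\partial\log(|v|^2/|w|^2)$. With $\zeta=\vt'/\vt$, Lemma \ref{vw} gives
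$$\partial_z\log\frac{|v|^2}{|w|^2}=\big[\zeta(z+jz+s_0)-\zeta(z+jz-s_0)\big]+\big[\zeta(2x-\kappa-\eta)-\zeta(2x-\kappa+\eta)\big].$$
By comparison of residues the first bracket is $-\lambda(z+jz)/\varrho=-R/\varrho$, up to a constant. The $x$-derivative of the second is $g-g\circ\sigma$, where $g=2\zeta'(2x-\kappa-\eta)$ is a smooth function on $E$ by Lemma \ref{unif}. Its integral against $h$ vanishes.
\end{proof}

For even $\varphi$ and irrational $\eta$ the functions $h$ depend only on $y$, and integration in $x$ gives back \cite[Theorem 13.8]{CDV}.

\section{The continuous series}\label{continuous}

In sections \ref{continuous} and \ref{discrete}, $\varphi$ is even. For $\ell\in\R$ we let $\fA_\ell=\fA/(P-\ell)$ be the fiber at $\ell$.

\subsection{The morphisms $\theta_K$}

Let $K$ be a circle $\im z=y$. On $K$ the sum $t=z+jz=\tau/2+2iy$ is constant, and we put $m=t+\eta$. Restriction to $K$ gives a morphism $\theta_K$ from $\fA_{\lambda(t)}$ to $A_\eta=C(K)\rtimes\Z$. With $\hat Y=Y/|Z|\in C(K)$ it reads
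\begin{equation}\label{thK}
\theta_K(Y)=\tfrac1{\sqrt2}\big(\hat YW+W^*\overline{\widehat{Y^*}}\big)=\alpha\,Y(z)\,W+\alpha'\,Y(m-z)\,W^*,
\end{equation}
where $\alpha,\alpha'\in C(K)$ do not vanish and do not depend on $Y$. For $\omega\in V\otimes V$ the coefficient of $W^2$ in $\theta_K(\omega)$ is $\alpha\alpha^+\omega(z,z+\eta)$. Hence by Lemma \ref{N},
\begin{equation}\label{scalar}
\theta_K(\omega)\in C(K)\ \Longrightarrow\ \omega\in\cN\ \Longrightarrow\ \omega\text{ is a scalar in }\fA_{\lambda(t)}.
\end{equation}

The involution $z\mapsto jz+\eta$ commutes with $z\mapsto m-z$ and agrees with it on $K$. It thus descends to the quotient $P_1(\C)$ of $E$ by the latter, as an antiholomorphic involution which fixes the image of $K$. Since $K$ is disjoint from $m-K=jK$, it maps bijectively onto the fixed circle. We can therefore choose a basis $f_1,f_2$ of $\Theta_m$ such that
$$u=f_2/f_1$$
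is a homeomorphism of $K$ onto the unit circle. The zeros of $f_2$ can be any pair with sum $m$ outside $K\cup jK$, and those of $f_1$ are their images under $z\mapsto jz+\eta$.

Let $g_1,g_2$ be a basis of $\Theta_{-m}$. As $\re2m=2\eta\notin\Z$, the $L_{ik}=f_ig_k$ form a basis of $V$. Let $L$ be the column $(L_{11},L_{12})^t$. From \eqref{thK} and $f_i(m-z)=f_i(z)$ we get
\begin{equation}\label{row}
\theta_K(L_{2k})=u\,\theta_K(L_{1k}),\qquad\theta_K(L)=C\,(W,W^*)^t,\qquad C\in M_2(C(K)).
\end{equation}
By \eqref{wr}, $\det C=f_1^2\alpha\alpha'(g_1\wedge g_2)\vt(2z-m)\vt(2m)$, which does not vanish on $K$. There is thus a unique $M\in M_2(C(K))$ with $\theta_K(L)u=M\theta_K(L)$, namely $M=C\,{\rm diag}(u^+,u^-)\,C^{-1}$.

By \eqref{scalar} and \eqref{row} one has $L_{1k}^*L_{1l}=L_{2k}^*L_{2l}$ in $\fA_{\lambda(t)}$. In any representation of this fiber on $H$, put $\cD_i=(L_{i1}H+L_{i2}H)^\perp$. There is then a partial isometry
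\begin{equation}\label{u0}
u_0:\cD_1^\perp\to\cD_2^\perp,\qquad L_{2k}=u_0L_{1k}.
\end{equation}

\begin{lem}\label{cov}
Let $\tilde\pi$ be a $*$-representation of $\cA$ in which $Q$ is a projection $p$. Let $\bu$ be a unitary with $L_{2k}=\bu L_{1k}$, and let $C(K)$ act by $u\mapsto\bu$. Assume that $L\bu=ML$. Then $p$ commutes with $\bu$, and on its range $\tilde\pi=\rho\circ\theta_K$ for a representation $\rho$ of $A_\eta$ with $\rho(u)=\bu$.
\end{lem}

\begin{proof}
Define $(W_+,W_-)^t=C^{-1}L$. Then $W_\pm\bu=u^\pm W_\pm$, hence $W_\pm f=f^\pm W_\pm$ for all $f\in C(K)$. By \eqref{row}, $\tilde\pi(Y)$ is given by \eqref{thK} with $W_+,W_-$ in place of $W,W^*$. Self-adjointness of $x^\mu$ gives
$$\hat x^\mu(W_+-W_-^*)=(W_+^*-W_-)\overline{\hat x^\mu}.$$
This operator $T$ satisfies both $T\bu=u^+T$ and $T\bu=u^-T$. Since $u^+-u^-$ is invertible, $T=0$. Thus $W_-=W_+^*$. For $\omega\in\cN$ we then have
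$$2\tilde\pi(\omega)=\frac\omega Q(z,jz)\,W_+W_+^*+\frac\omega Q(\iota(z,jz))\,W_+^*W_+ .$$
The functions $\omega(z,jz)$, $\omega\in\cR$, have no common zero, because $U(z)U(z)^*$ is never scalar. So Lemma \ref{N} (ii) gives $W_+W_+^*=W_+^*W_+$. Taking $\omega=Q$ shows that this operator, which commutes with $C(K)$, is $p$.
\end{proof}

\subsection{The interior of $I$}

\begin{prop}\label{interior}
If $2t\notin\Lambda$, then $\theta_K:\fA_{\lambda(t)}\to A_\eta$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\pi$ be a representation of the fiber on $H$. Let $\tilde\pi=\pi\oplus0$ act on $H\oplus H$, and take the unitary
\begin{equation}\label{halmos}
\bu=\begin{bmatrix}u_0&1-u_0u_0^*\\1-u_0^*u_0&u_0^*\end{bmatrix}.
\end{equation}
Then $L_{2k}=\bu L_{1k}$, and so $L_{2k}^*\bu=L_{1k}^*$. Expand the $L_{ik}^*$ in the basis $L_{il}$ and replace $L_{2l}$ by $\bu L_{1l}$. The last relation becomes $A\,L\,\bu=A'L$, where the matrices $A,A'$ are affine in $u$. The same relation holds under $\theta_K$.

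Suppose that $A$ is singular at $z\in K$. Then for some $g\ne0$ the form $(f_2g)^*$ is divisible by $f_2-u(z)f_1$, and so vanishes at $z$ and $jz+\eta$. Thus $f_2g$ vanishes at $jz$ and $z-\eta$. These two points are distinct and are not zeros of $f_2$. Hence their sum $t-\eta$ is $-m$ modulo $\Lambda$, contrary to $2t\notin\Lambda$.

So $A$ is invertible, $A^{-1}A'=M$, and Lemma \ref{cov} applies. It shows that $\pi$ factors through $\theta_K$, which is therefore injective. It also shows that $\bu$ is diagonal, so that $\cD_1=0$. Thus $\sum L_{1k}L_{1k}^*$ has zero kernel in every representation, and is invertible in $\fA_{\lambda(t)}$. By \eqref{row} the range of $\theta_K$ contains $u$, and then $W$.
\end{proof}

\subsection{The ramification points}

When $2t\in\Lambda$ the matrix $A$ is singular and the defect spaces $\cD_i$ need not vanish. We match them by adding a second representation.

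\begin{prop}\label{ends}
If $2t\in\Lambda$, then $\theta_K:\fA_{\lambda(t)}\to A_\eta$ is injective. For irrational $\eta$ its range is simple and different from $A_\eta$.
\end{prop}

\begin{proof}
a) {\em Normalizations.} Moving the origin we may assume $t=0$, $m=\eta$. Choose $f_2$ with zeros $0,\eta$, so that $f_1$ has zeros $\frac\tau2,\frac\tau2+\eta$, and take $g_k=f_k^+$. Put $Y=L_{11}$. Since $g_k(\eta-z)=f_k(z-\eta)$, \eqref{thK} gives
$$\theta_K(L_{ik})=f_i\,(\alpha W+\alpha'W^*)\,f_k=u^{i-1}\theta_K(Y)u^{k-1}.$$
The forms $Y^*$ and $L_{22}$ have the same zeros, and the same norm under $\theta_K$. Multiplying $f_1,f_2$ by a common phase we get $Y^*=L_{22}$. Then $L_{12}$ and $L_{21}$ are self-adjoint, since $\theta_K$ is injective on $V$. Taking adjoints one sees that any unitary $\bu$ with $L_{2k}=\bu L_{1k}$ satisfies
\begin{equation}\label{Lik}
L_{ik}=\bu^{i-1}Y\bu^{k-1}.
\end{equation}
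Using \eqref{halmos} it follows that $\|L_{12}\|=\|L_{21}\|$ in every representation of the fiber.

Let $\gamma$ be a change of sign of two generators which acts on $E$ as the translation by $\tau/2$. It is an automorphism of the fiber. Up to scalars it exchanges $L_{11}$ with $L_{22}$, and $L_{12}$ with $L_{21}$. By the equality of norms, $\gamma(L_{21})=\pm L_{12}$. Composing with $x^\mu\mapsto-x^\mu$ if necessary, we assume that $\gamma(L_{21})=-L_{12}$.

The image of $z\mapsto(u(z),u(z+\eta))$ is an irreducible curve $\sum p_{ik}w^iw'^k=0$ of bidegree $(2,2)$, because $2\eta\notin\Lambda$. The two points above $w=u(z)$ are $w'=u(z\pm\eta)$. The curve is thus symmetric, and $p_{ik}=p_{ki}$. It contains $(0,0)$ and $(\infty,\infty)$, so $p_{00}=p_{22}=0$. By construction $\sum p_{ik}u^i\theta_K(Y)u^k=0$.

\smallskip
b) {\em The dilation.} Let $\pi$ be a representation of the fiber on $H$, and let $\tilde\pi=\pi\oplus\pi\gamma$. The flip $\Sigma$ of $H\oplus H$ implements $\gamma$. It thus exchanges the defect spaces of $\tilde\pi$,
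$$\cD_1=\ker L_{22}\cap\ker L_{12},\qquad\cD_2=\ker L_{11}\cap\ker L_{21}.$$
Let $\bu$ be the unitary equal to $u_0$ on $\cD_1^\perp$ and to $\Sigma$ on $\cD_1$. We claim that
$$\Delta:=\sum p_{ik}\bu^iY\bu^k=0 .$$

By \eqref{Lik} we have $\Delta Y=n_0+\bu n_1$, where $n_0,n_1\in V\otimes V$ satisfy $\theta_K(n_0)+u\,\theta_K(n_1)=0$. The coefficient of $W^2$ shows that $n_1(z,z+\eta)$ is divisible by $f_1$. By the pencil trick $n_1=\sum L_{1k}\otimes Y_k+\omega$, with $Y_k\in V$ and $\omega\in\cN$. Let $c$ be the scalar value of $\omega$ and put $n_2=n_0+\sum L_{2k}\otimes Y_k$. Then $\theta_K(n_2)=-cu$. By \eqref{scalar} this forces $c=0$, and $n_2=0$ in the fiber. Hence $\Delta Y=0$, and $\Delta$ vanishes on $\cD_1^\perp$.

Next $\bu\Delta^*\bu=\sum\bar p_{ik}\bu^{2-k}Y\bu^{2-i}$ is an expression of the same kind, which also vanishes under $\theta_K$. The same argument gives $\Delta^*\bu Y=0$, so $\Delta^*$ vanishes on $\cD_2^\perp$.

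Finally let $\xi\in\cD_1$ and $\xi'\in\cD_2$. The terms of $\langle\Delta\xi,\xi'\rangle$ with $k=1$ or $i=1$ vanish, since $L_{12}\xi=L_{21}\xi'=0$. What remains is
$$p_{02}\,\langle(L_{12}\bu+\bu L_{21})\xi,\xi'\rangle=p_{02}\,\langle(L_{12}\Sigma+\Sigma L_{21})\xi,\xi'\rangle=0 .$$
This proves the claim.

On $K$ the coefficient $\sum_ip_{i2}u^i$ does not vanish, since the two roots $u^\pm$ are finite. So $\Delta=0$ reads $Y\bu^2=(u^++u^-)Y\bu-u^+u^-Y$. As $L=(Y,Y\bu)^t$, this is $L\bu=ML$. By Lemma \ref{cov}, $\tilde\pi=\rho\circ\theta_K$. Thus $\theta_K$ is injective.

\smallskip
c) {\em The range.} Let $\eta$ be irrational. Then $\rho$ is faithful, so by b) every proper closed ideal $J$ of the fiber satisfies $J\cap\gamma J=0$. If $J\neq0$, the $\gamma$-invariant ideal $J\oplus\gamma J$ cannot be proper. There is then a projection $e$ with $e+\gamma(e)=1$. Now $\gamma$ extends to $A_\eta$. Indeed $r(z)=jz+\tau/2$ is a reflection of $K$, and $\widehat{\gamma x^\mu}=\chi\,\overline{\hat x^\mu\circ r}$ with $|\chi|=1$; the extension is $f\mapsto f\circ r\sigma^{-1}$, $W\mapsto(\chi W)^*$. So the unique tracial state of $A_\eta$ takes the value $\frac12$ on $e$. This is impossible, since traces of projections lie in $\Z+\eta\Z$ \cite{PV}. The fiber is thus simple.

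If $\theta_K$ were onto, $\bu=\rho(u)$ would preserve $H\oplus0$. The defect spaces would then vanish in every representation, and $Y$ would be invertible. But $|\hat Y|=|\widehat{Y^*}|>0$ on $K$, so $\sqrt2\,\theta_K(Y)=\hat YW(1+cW^{-2})$ with $c\in C(K)$ and $\int_K\log|c|=0$. By unique ergodicity $cW^{-2}$ has spectral radius one. Its spectrum is invariant under rotations, by the dual action, and so contains $-1$.
\end{proof}

\section{The discrete series}\label{discrete}

We now fix $\ell>\lambda_+$; the case $\ell<\lambda_-$ is symmetric. By an {\em $\ell$-module} we mean an $\cA$-module on which $Q$ acts by a real scalar $q\ne0$ and $P$ acts by $q\ell$.

\begin{defn}\label{adm}
A pair $(n,\epsilon)$, with $n\ge1$ an integer and $\epsilon\in\{0,\frac12\}$, is {\em admissible} if
$$\|n\eta+\epsilon\|<\|k\eta+\epsilon\|\qquad\text{for all }k\text{ with }0\le k<n,\ k\equiv n\bmod2 .$$
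\end{defn}

The pairs $(1,\epsilon)$ are always admissible. The pair $(n,\frac12)$ is admissible when $|\eta|<1/(2n-2)$, which is the range of \cite{Ro}. For irrational $\eta$, every denominator $n$ of a convergent of $2\eta$ is admissible for a suitable $\epsilon$.

\subsection{Weights}

A {\em weight} is a quadruple $D=(a,b,c,d)$ of points of $E$, with distinct imaginary parts modulo $|\tau|$, such that
$$a+b+c+d=0,\qquad b=ja-\eta,\qquad d=jc+\eta .$$
Let $X_D\in V$ be a form with these zeros, and let $H_D$ be its kernel in a module $H$. We call $\beta=a+c$ the {\em level} of $D$. It lies in $\R$ or in $\R+\tau/2$. Exchanging $a$ with $b$, or $c$ with $d$, gives a weight with the same $X_D$ and a level of the other kind. Performing both exchanges replaces $\beta$ by $-\beta$.

\begin{lem}\label{ladder}
Let $H$ be an $\ell$-module and let $D$ be a weight of level $\beta$. Let $Y\in V\setminus\C X_D$ vanish at $a$ and $c$, so that $Y(b)Y(d)\neq0$. Then $Y$ maps $H_D$ into $H_{D'}$, where
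$$D'=(a+\eta,b-\eta,c+\eta,d-\eta),$$
and this map is injective if $\ell\ne\lambda(\beta+\eta)$. For any invariant hermitian form on $H$, definite or not, and any $\xi\in H_D$,
\begin{equation}\label{norm}
\langle Y\xi,Y\xi\rangle=\frac q2\,|\hat Y(b)|^2\,\frac{\ell-\lambda(\beta+\eta)}{\lambda(a+ja)-\lambda(\beta+\eta)}\,\langle\xi,\xi\rangle,
\end{equation}
where the denominator is not zero.
\end{lem}

\begin{proof}
Write $X_D=fg$ and $Y=fg'$, where $f\in\Theta_\beta$ has zeros $a,c$. By \eqref{exch},
$$(Fg^+)Y\xi=(g\wedge g')(F^+\wedge f)\,\Omega_{\beta+\eta}\,\xi\qquad(F\in\Theta_{\beta+2\eta}).$$
For $F=f^-$ this says that $Y\xi\in H_{D'}$. An $F$ independent of $f^-$ gives the injectivity.

The forms vanishing at $jc=d-\eta$ make up a space of dimension three. It contains $Y^*$, $X_D^*$ and the plane $\Theta_{\beta+2\eta}\,g^+$. The zeros of $X_D^*$ are $a+\eta,b+\eta,c-\eta,d-\eta$. They do not include $b-\eta$, so $X_D^*$ is outside this plane. Thus $Y^*\in Fg^++\C X_D^*$ for some $F$, and by \eqref{exch} there is a constant $C_0$ with
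$$Y^*\otimes Y\equiv C_0\,(P-\lambda(\beta+\eta)Q)\mod\ \cR+V\otimes X_D+X_D^*\otimes V .$$
Apply the functional $\omega\mapsto\frac\omega Q(ja,a)+\frac\omega Q(jb,b)$. It kills $V\otimes X_D$ and $X_D^*\otimes V$, and it kills $\cR$ since $\iota(ja,a)=(jb,b)$. We get $|\hat Y(b)|^2=2C_0(\lambda(a+ja)-\lambda(\beta+\eta))$, and \eqref{norm} follows.
\end{proof}

We call this map the {\em move along} $(a,c)$. By the symmetries above there are also moves along $(b,d)$, $(a,d)$ and $(b,c)$. When $\beta$ is real the last two are always injective, since $\lambda\le\lambda_-$ on $\R+\tau/2$.

\begin{lem}\label{pencil}
Fix $a$ with $4\im a\notin|\tau|\Z$, and let $b=ja-\eta$. The pencil of forms vanishing at $a$ and $b$ has a basis $X_1,X_2$ such that $X_1^*X_2=X_2^*X_1$ in $\cA$. Up to scalars its real combinations are the $X_D$ for the weights $D=(a,b,c,d)$ of real level, and there is one for each $\beta\in\R/\Z$. Moreover $X_D^*$ is a multiple of $X_{D^*}$, where $D^*=(c-\eta,d-\eta,a+\eta,b+\eta)$ is a weight of the same level.
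\end{lem}

\begin{proof}
Let $f\in\Theta_{a+b}$ have zeros $a,b$. The equation $(fg)^*=f^-(g^\dagger)^+$ defines an antilinear bijection $\dagger$ of $\Theta_{-a-b}$. It acts on zeros by the involution $z\mapsto jz+\eta$, which has no fixed point. Its invariant lines thus correspond to the pairs $\{c,jc+\eta\}$ with sum $-a-b$, that is to the weights in the statement. As there are such lines, $\dagger$ is a positive multiple of a conjugation. Take a real basis $g_1,g_2$ and put $X_i=fg_i$. The required relation is \eqref{exch} with $F=f^-$. The last assertion is read off from the zeros.
\end{proof}

\subsection{The condition of positivity}

For a pair $(n,\epsilon)$ we put
$$S=\{(n-1-2k)\eta+\epsilon\,;\ 0\le k<n\}\subset\R/\Z .$$

\begin{prop}\label{nec}
Let $H\ne0$ be a Hilbert space representation of $\fA_\ell$. Then $\ell=\lambda(t)$ with $0<t\le\frac12$. Either $t=\|n\eta+\epsilon\|$ for an admissible pair, or $2\eta$ has finite order $N$ in $\R/\Z$ and $t\le\frac1{2N}$.

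If $\eta$ is irrational the pair is unique, $H_D=0$ for all weights of real level outside $S$, and each pencil of Lemma \ref{pencil} contains a weight with $H_D\ne0$.
\end{prop}

\begin{proof}
Each pencil has a real member which is not invertible. Indeed if $X_2$ is invertible, then $X_1X_2^{-1}$ is self-adjoint and has a real point in its spectrum.

Let $D$ be any weight of real level $\beta$ such that $X_D$ is not invertible. Passing to an ultrapower of $H$, and replacing $D$ by $D^*$ if necessary, we may assume that $H_D\ne0$. The denominator in \eqref{norm} is negative by \eqref{I}, so $\ell\le\lambda(\beta+\eta)$. Hence $\ell=\lambda(t)$ with $0<t\le\|\beta+\eta\|$. The move along $(b,d)$ gives likewise $t\le\|\beta-\eta\|$. When one of these inequalities is strict, the corresponding move is injective and the argument can be repeated at the level $\beta\pm2\eta$.

Put $s_k=\beta+(2k+1)\eta$ for $k\in\Z$. Outside the second alternative of the statement, this sequence enters $(-t,t)$ modulo $1$ in both directions. There are thus $k_1<0\le k_2$ such that
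$$\|s_{k_1}\|=\|s_{k_2}\|=t,\qquad\|s_k\|>t\quad(k_1<k<k_2).$$
Let $n=k_2-k_1$. We cannot have $s_{k_1}\equiv s_{k_2}$, for then the sequence would avoid $(-t,t)$. So $s_{k_1}\equiv-s_{k_2}$, which gives $s_{k_2}\equiv n\eta+\epsilon$ with $\epsilon\in\{0,\frac12\}$. The intermediate terms are the $(n-2k)\eta+\epsilon$ with $0<k<n$. Hence $(n,\epsilon)$ is admissible and $\beta\in S$.

For irrational $\eta$ the number $t$ determines $(n,\epsilon)$, and we have shown that $X_D$ is invertible on $H$ unless $\beta\in S$. After a real change of basis $X_2$ is invertible. Then $X_1X_2^{-1}$ has finite spectrum, and so has an eigenvector in $H$.
\end{proof}

\subsection{The finite dimensional representations}

Let $\eta$ be irrational and $\ell=\lambda(n\eta+\epsilon)$. The moves between consecutive levels of $S$ are then injective. The move along $(a,c)$ followed by the move along $(b,c)$ fixes $a,b$ and raises the level by $2\eta$, and the two other moves lower it in the same way. So within a pencil, if one of the $H_D$ with level in $S$ is nonzero, all of them are.

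We call {\em string module} an $\ell$-module with $q=1$ such that, for weights of real level, $H_D\ne0$ if and only if $\beta\in S$. By Proposition \ref{nec} every nonzero Hilbert space representation of $\fA_\ell$ is a string module.

\begin{lem}\label{bound}
Let $H$ be a string module, let $D$ have level $(n-1)\eta+\epsilon$, and let $\xi\in H_D$. Then $\dim\cA\xi\le2n$.
\end{lem}

\begin{proof}
Filter $\cA\xi$ by the degree. The associated graded module $G$ is killed by $\cZ$, so it is a cyclic module over the ring \eqref{B}. As $H_{D'}=0$, the vector $\xi$ is killed by all forms vanishing at $a$ and $c$. By the pencil trick, the left ideal which they generate consists in degree $k\ge1$ of the sections vanishing at $a-(k-1)\eta$ and $c-(k-1)\eta$. Thus $\dim G_k\le2$.

The vector $\xi$ is also killed by a product $y=Y_n\cdots Y_1$ of $n$ moves along $(b,d)$, since the final level is outside $S$. The form $Y_k$ does not vanish at $a-(k-1)\eta$ or at $c-(k-1)\eta$. So the section $y(z)=\prod Y_k(z+(n-k)\eta)$ vanishes at neither of the two points attached to the degree $n$, and $\dim G_n\le1$. Since $V$ separates points, the sections in $Vy$ take arbitrary values at the two points attached to the degree $n+1$, and $G_{n+1}=0$. Hence $\dim G\le1+2(n-1)+1$.
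\end{proof}

For a module $\cM$ let $\cM^-$ be obtained by changing the sign of all generators. In the next lemma the module is Sklyanin's \cite{Sk}, and the vectors \eqref{F} are those used in \cite{Ro}.

\begin{lem}\label{skl}
There is a simple string module $\cM$ of dimension $n$. In each pencil the $\cM_D$ with level in $S$ are lines which span $\cM$. Moreover $\cM\not\simeq\cM^-$.
\end{lem}

\begin{proof}
Let $\cM$ be the $n$-dimensional space of even entire functions with $F(z+1)=F(z)$ and $F(z+\tau)=e^{-2\pi i(n-1)(2z+\tau)}F(z)$. With $2r=(1-n)\eta-\epsilon$ put
$$(YF)(z)=\frac{Y(r+z)F(z+\eta)-Y(r-z)F(z-\eta)}{\vt(2z)}.$$
Since $4r+2(n-1)\eta\in\Z$, the numerator is an odd function with the multipliers of $\vt(2z)F(z)$. It thus vanishes at the half periods, and $YF\in\cM$. An element $\vt(z-z'+\eta)G$ of $\cN$ acts as multiplication by
$$-(G-G\circ\iota)(r+z,r-z-\eta)/\vt(2z).$$
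By \eqref{proj}, $\cR$ acts by zero and $\Omega_s$ acts by $\vt(s+t_0)\vt(s-t_0)$, where $t_0=2r-\eta=-n\eta-\epsilon$. So $Q\ne0$ and $P=\ell Q$. We rescale the generators to get $Q=1$.

Let $D$ have real level and put $a_0=a-r,\dots,d_0=d-r$. A function $F\ne0$ lies in $\cM_D$ if and only if
$$\frac{F(z+\eta)}{F(z-\eta)}=\prod_{p\in\{a_0,b_0,c_0,d_0\}}\frac{\vt(z+p)}{\vt(z-p)}.$$
The divisor of the left side has degree zero on each coset of $2\eta\Z$ in $E$. Comparing imaginary parts we get $a_0+c_0\in2\eta\Z+\Z$. So each pencil has invertible members. If $\beta\in S$, we can choose lifts with $a_0+c_0=2k\eta$ and $b_0+d_0\in2(n-1-k)\eta+\Z$, where $0\le k<n$. The equation is then solved by
\begin{equation}\label{F}
F_k(z;\eta-a_0)\,F_{n-1-k}(z;\eta-b_0),\qquad F_k(z;w)=\prod_{i=0}^{k-1}\vt(z+w+2i\eta)\,\vt(z-w-2i\eta),
\end{equation}
since the products telescope (here $i$ is an index).

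The determinant of the pencil on $\cM$ is thus a nonzero binary form of degree $n$ with $n$ distinct real roots. It follows that $\cM$ is a string module and that the $\cM_D$ are lines which span it. On a nonzero submodule the determinant has a root. The submodule therefore contains one of these lines, and by the moves it contains all of them. So $\cM$ is simple.

If $\cM\simeq\cM^-$, there is an involution of $\cM$ which anticommutes with $V$. Fix $D$ with level in $S$. The involution acts by a sign on each of the lines $\cM_{(a+s,b-s,c-s,d+s)}$, $s\in\R$, and this sign is constant by continuity. But the move along $(a,d)$ takes $s=0$ to $s=\eta$ and reverses the sign.
\end{proof}

\begin{prop}\label{disc}
If $\eta$ is irrational and $(n,\epsilon)$ is admissible, then $\fA_\ell\simeq M_n(\C)\oplus M_n(\C)$. The two summands are exchanged by $x^\mu\mapsto-x^\mu$.
\end{prop}

\begin{proof}
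Every simple string module $H$ is isomorphic to $\cM$ or $\cM^-$. Otherwise $H\oplus\cM\oplus\cM^-$ would be generated by the sum of three vectors of the same top weight, contrary to Lemma \ref{bound}. An irreducible representation of $\fA_\ell$ is finite dimensional by Lemma \ref{bound}, and so it is a simple string module. It remains to show that $\cM$ is unitary.

The hermitian dual of $\cM$ is a simple string module, because $D$ and $D^*$ have the same level. It is therefore $\cM$ or $\cM^-$. In the second case we multiply the generators by $i$, which makes the module self-dual with $q=-1$. In both cases Schur's lemma gives a nondegenerate invariant hermitian form.

Take a pencil with $X_2$ invertible. The operator $X_1X_2^{-1}=X_2^{*-1}X_1^*$ is symmetric for the form and has $n$ distinct real eigenvalues. Its eigenlines, which are the $\cM_{D^*}$, are thus orthogonal and not isotropic. Their weights $(a',b',c',d')$ all have the same $c',d'$, and one passes from each to the next by the move along $(a',c')$ followed by the move along $(a',d')$.

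In \eqref{norm} the numerator and the denominator are both negative for the first move, by admissibility. They are both positive for the second move. As $q^2=1$, the form has the same sign on all the eigenlines, and so is definite. Then $Q=\sum(x^\mu)^2$ is positive, and $q=1$.
\end{proof}

\section{The structure of $C^*(S^3_\varphi)$}\label{structure}

\subsection{The even case}

Let $\cT$ be the set of the numbers $\|n\eta+\epsilon\|$ for admissible $(n,\epsilon)$. If $2\eta$ has finite order $N$ in $\R/\Z$, we add to $\cT$ the interval $[0,\frac1{2N}]$. Let $B_+$ and $B_-$ be the ranges of $\theta_K$ for the circles $\im z=-|\tau|/4$ and $\im z=0$.

\begin{thm}\label{main}
Let $\varphi$ be generic and even.

\smallskip
{\rm1)} The spectrum of $P$ in $\fA=C^*(S^3_\varphi)$ is $I\cup\lambda(\cT)\cup\lambda(\cT+\tau/2)$.

\smallskip
{\rm2)} The kernel of $\theta$ is the ideal $C_0(\Sp P\setminus I)\,\fA$, and
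$$\theta(\fA)\simeq\{F\in C(I,A_\eta)\,;\ F(\lambda_\pm)\in B_\pm\}.$$

{\rm3)} If $\eta$ is irrational, then the $B_\pm$ are proper simple subalgebras of $A_\eta$, there are infinitely many admissible pairs, and
$$\ker\theta\simeq\bigoplus_{(n,\epsilon)\ {\rm admissible}}M_n(\C)^{\oplus4}.$$
\end{thm}

\begin{proof}
2) The functions of $\im z$ are central in the cross product, so $\|\theta(x)\|=\sup_K\|\theta_K(x)\|$. By Propositions \ref{interior} and \ref{ends} this is the supremum of the norms of $x$ in the fibers $\fA_\ell$, $\ell\in I$. This gives the kernel. The circles with $-|\tau|/4\le\im z\le0$ correspond bijectively to the points of $I$, and over this annulus the cross product is $C(I,A_\eta)$. So $\theta(\fA)$ is a closed $C(I)$-subalgebra of $C(I,A_\eta)$, with fibers $A_\eta$ in the interior and $B_\pm$ at the ends. A partition of unity shows that it is the stated algebra.

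\smallskip
3) Let $\eta$ be irrational. For each $\epsilon$ and each parity of $k$, the $k\eta+\epsilon$ with $k\ge1$ are dense modulo $1$ and never zero. Hence $\cT$ is infinite and accumulates only at $0$. Propositions \ref{nec} and \ref{disc}, applied at both ends of $I$, now give 1) and the kernel. The statement on $B_\pm$ is in Proposition \ref{ends}.

\smallskip
1) It remains to treat rational $\eta$. Proposition \ref{nec} gives one inclusion. For the other we deform $\varphi$. By \cite[\S\S4.2, 6.3]{CDV}, $E$ is the curve $Y^2=\prod(X-e_k)$, $\sigma$ is the translation by a point with $X=0$, and $(e_1,e_2,e_3)$ are local coordinates on the even parameters. Adding a constant to the $e_k$ keeps $E$ and moves $\sigma$. So there are even parameters $\varphi'\to\varphi$ with $\eta'=\eta+\delta$ irrational. An ultraproduct of representations of the $S^3_{\varphi'}$ is a representation of $S^3_\varphi$, and $\lambda$ depends continuously on $\varphi$. It is thus enough to approximate the points of $\cT$ by admissible values for $\eta'$.

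An admissible pair for $\eta$ stays admissible for small $\delta$. Now let $0<t<\frac1{2N}$. Choose $\epsilon$ and a parity so that the $k\eta+\epsilon$, with $k$ of this parity, lie in $\frac1{2N}+\frac1N\Z$. For odd $N$ one takes even $k$ and $\epsilon=\frac12$, and for even $N$ one takes odd $k$ and $\epsilon=0$. Let $n$ be the least $k\geq0$ of this parity with $\|k\eta'+\epsilon\|<t$. For small $\delta$ one has $n\ge2N$, and $(n,\epsilon)$ is admissible for $\eta'$. Comparison with $k=n-2N$ gives
$$t-2N|\delta|\le\|n\eta'+\epsilon\|<t .$$
Since the spectrum is closed, this ends the proof.
\end{proof}

\subsection{The odd case}

\begin{thm}\label{odd}
Let $\varphi'$ be generic and odd, let $\fA'=C^*(S^3_{\varphi'})$, and let $\theta'$ be its covering. Let $\varphi$ be the even parameter given by {\rm(F4)}. Then $P$ is a central element of $\fA'$ with the same spectrum as in $\fA$, and $\ker\theta'=C_0(\Sp P\setminus I)\,\fA'$. If $\eta$ is irrational, $\ker\theta'$ is again the direct sum of the $M_n(\C)^{\oplus4}$ over the admissible pairs.
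\end{thm}

\begin{proof}
Let $\alpha$ be the change of sign in (F4), and let $\bw$ be the unitary of order two which implements it. By definition of the semi-cross product, $C_{\rm alg}(S^3_{\varphi'})$ is the subalgebra of $C_{\rm alg}(S^3_\varphi)\rtimes_\alpha\Z/2$ generated by the $x^\mu\bw$. The two spheres thus have the same cross product by $\Z/2$. Passing to enveloping $C^*$-algebras we get
$$\fA'=\fA^{\rm ev}+\fA^{\rm odd}\,\bw\subset\fA\rtimes_\alpha\Z/2,$$
where the grading is the parity of the degree. In particular $P\in\fA'$, with the same spectrum.

The morphism $\theta\rtimes{\rm id}$ acts on the generators of $\fA'$ by the formula (F3), with $W$ replaced by $W\bw$. The functions on $E$ and the products of sections of $\cL$ with $W\bw$ generate a subalgebra stable under the dual action of the circle, which is therefore $C(E)\times_{\sigma\alpha,\cL}\Z$. So $\theta'$ is the restriction of $\theta\rtimes{\rm id}$, and Theorem \ref{main} gives its kernel.

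Let $\eta$ be irrational and $\ell\in\Sp P\setminus I$. By Proposition \ref{disc} the even part of $\fA_\ell$ is $M_n(\C)$. The fiber of $\fA'$ at $\ell$ has dimension $2n^2$ and contains this matrix algebra unitally. It is thus $M_n(\C)\oplus M_n(\C)$.
\end{proof}

\end{document}
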